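\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\eps{\varepsilon}
\newcommand\tc{t_{\mathsf c}}
\newcommand\BF{\mathsf{BF}}
\newcommand\op{o_{\mathrm p}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\dd{\,\mathrm d}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ER{Erd\H os--R\'enyi}

\begin{document}
\title[Linear growth in modified \ER{} processes]
{A short proof of linear growth in modified \ER{} processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janson and Spencer proved that the giant component grows linearly just after
the phase transition, both in the \ER{} process with an initial graph and in
the Bohman--Frieze process. We give a short, self-contained proof of both
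theorems. It follows the Laplace transform of the component sizes along one
deterministic curve, so that only two random variables need to be tracked. The
proof also shows that the limiting size of the Bohman--Frieze giant is analytic
throughout the supercritical phase.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In the \ER{} process, uniformly random edges are added one at a time to $n$
initially isolated vertices. Let $C_1(G)$ be the order of the largest component
of a graph $G$, and let time $t$ correspond to $\floor{nt/2}$ edges. Erd\H os
and R\'enyi \cite{ER} showed that $C_1/n$ converges in probability at each fixed
time. The limit vanishes for $t\le1$, and at time $1+\delta$ it is
$2\delta+O(\delta^2)$.

Janson and Spencer \cite{JS} established such linear growth for two
modifications of the process. In the first, the random edges are added to a
given initial graph. Their proof here rests on the theory of inhomogeneous
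random graphs \cite{BJR}.

The second modification, named after Bohman and Frieze \cite{BF}, favours edges
between isolated vertices. Spencer and Wormald \cite{SW} located its critical
time $\tc$, and the main theorem of \cite{JS} says that at time $\tc+\delta$ the
giant has $(\gamma\delta+O(\delta^{4/3}))n$ vertices, for an explicit
$\gamma>0$. The proof tracks three moments of the component sizes until shortly
before $\tc$, using the logarithmic bound on subcritical components from
\cite{SW}. It then encloses the rest of the evolution between two processes of
the first kind.

Other routes have been found since. Riordan and Warnke \cite{RW12} proved that
$C_1/n$ has a continuous limit $\rho(t)$, equal to one minus the sum of the
limiting densities, obtained in \cite{SW}, of vertices in components of order
$1,2,\dots$. Kang, Perkins and Spencer \cite{KPS} derived a quasi-linear partial
differential equation for the generating function of these densities. Drmota,
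Kang and Panagiotou \cite{DKP} combined \cite{RW12} with an analysis of such
equations to prove linear growth for a family of related rules; theirs is the
approach closest to ours. In a much longer work, Riordan and Warnke \cite{RW17}
treated all bounded-size rules, allowed $\delta\to0$ with $n$, and showed that
$\rho$ is analytic on some interval $[\tc,\tc+\delta_0]$. See Kang and Riordan
\cite{KR} for recent refinements.

The purpose of this paper is to prove the two theorems of \cite{JS} directly.
We evaluate the Laplace transform of the component sizes of the random graph
itself along a single characteristic of the partial differential equation. The
characteristic solves a pair of ordinary differential equations. Until it
reaches zero, an edge changes the transform by only $O(1/n)$, however large the
components are, and a second moment estimate gives concentration. The time at
which it reaches zero, and the value that it then carries, give a point on the
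graph of $\rho$. A Wronskian identity shows that these points form an analytic
curve and evaluates its initial slope.

We thus need no subcritical estimates, branching processes, limiting component
size distribution or theory of partial differential equations. No earlier
result on random graphs is used. The only outside tools beyond elementary
probability are the implicit function theorem and the analytic dependence of
solutions of ordinary differential equations on their initial values.

The ingredients have a history. Characteristics are a standard tool for
coagulation equations; R\'ath and T\'oth \cite{RT} apply them to the \ER{}
process with an initial graph. Following a random transform along a
deterministic characteristic is familiar from Dyson Brownian motion, see e.g.\
\cite{HL}. Our concentration estimate is a second moment version of the
differential equation method \cite{W99}. The lower bound uses the sprinkling
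argument of \cite{ER}, which plays the same role in \cite{RW12}, and the
Wronskian is used as in Sturm's comparison theorem.

Sections \ref{S:ER} and \ref{S:BF} state the results. Section \ref{S:lemma}
contains the probabilistic argument, and Sections \ref{S:pfER} and
\ref{S:pfBF}, which are independent of each other, apply it to the two
processes. Limits are taken as $n\to\infty$ unless we say otherwise; w.h.p.\
means with probability tending to $1$, and $\op(1)$ denotes a term tending to
$0$ in probability.

\section{\ER{} process with an initial graph}\label{S:ER}

For a graph $G$ on $\{1,\dots,n\}$, let $C(v)$ be the order of the component
containing $v$, and put
\[
s_k(G):=\frac1n\sum_v C(v)^{k-1}.
\]
Given such a graph $F$, there are three ways to add random edges. In
$G(n,m;F)$ we add $m$ edges drawn without replacement from the non-edges of $F$.
In $G^*(n,m;F)$ we add $m$ independent uniform edges of $K_n$. Finally,
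$\tilde G(n,t;F):=G^*(n,N;F)$, where $N$ is an independent Poisson variable with
mean $(n-1)t/2$. The following is \cite[Theorem 2.1]{JS}.

\begin{theorem}\label{T:ER}
Let $F_n$ be graphs on $n$ vertices with $\sup_n s_3(F_n)<\infty$. Write
$s_k:=s_k(F_n)$, and let $Z_n$ be the order of the component of a uniformly
random vertex of $F_n$. Fix $t>0$, and let $H_n$ be $G(n,\floor{nt/2};F_n)$,
$G^*(n,\floor{nt/2};F_n)$ or $\tilde G(n,t;F_n)$.
\begin{enumerate}
\item[(i)] If $t\le1/s_2$, then $C_1(H_n)/n=\op(1)$.
\item[(ii)] If $t>1/s_2$, then $\rho_n=1-\E e^{-\rho_ntZ_n}$ has a unique
solution $\rho_n>0$, and $C_1(H_n)/n=\rho_n+\op(1)$.
\item[(iii)] Suppose that $\delta_n:=t-1/s_2>0$, and put
$\lambda_n:=2\delta_ns_2^3/s_3$ and $\kappa_n:=\delta_ns_2^2s_4/s_3^2$. Then
\begin{align*}
C_1(H_n)/n&\ge\lambda_n(1-2\delta_ns_2)+\op(1),\\
C_1(H_n)/n&\le\lambda_n\bigl(1+\tfrac83\kappa_n\bigr)+\op(1)
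\qquad\text{if }\kappa_n\le\tfrac38.
\end{align*}
\item[(iv)] If also $\liminf\delta_n>0$, then the bounds in \textup{(iii)} hold
w.h.p.\ without the terms $\op(1)$.
\end{enumerate}
\end{theorem}

\section{The Bohman--Frieze process}\label{S:BF}

Start with $n$ isolated vertices. At each step, draw two independent uniform
edges $e_1,e_2$ of $K_n$. Add $e_1$ if both its endpoints are isolated, and add
$e_2$ if not. Let $\BF(t)$ be the graph after $\floor{nt/2}$ steps.

To define the constants, let $x(t)$ solve
\begin{equation}\label{x}
x'=f(x):=-x^2-(1-x^2)x
\end{equation}
with $x(0)=1$, and put
\begin{equation}\label{ab}
a(t):=x(t)^2,\qquad b(t):=1-x(t)^2.
\end{equation}
Since $f(0)=0$ and $f<0$ on $(0,1]$, the function $x$ is positive and strictly
decreasing on $[0,\infty)$. So $b$ is increasing, and $b(t)>0$ for $t>0$. Next,
let
\begin{equation}\label{s23}
\bar s_2'=a+b\bar s_2^2,\qquad
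\bar s_3'=3a+3b\bar s_2\bar s_3,\qquad
\bar s_2(0)=\bar s_3(0)=1.
\end{equation}
As in \cite{JS}, let $\tc$ be the time at which $\bar s_2$ blows up, and let
\begin{equation}\label{gamma}
\beta:=\lim_{t\nearrow\tc}\frac{\bar s_3(t)}{\bar s_2(t)^3},
\qquad
\gamma:=\frac{2b(\tc)}{\beta}.
\end{equation}
Our proof will show that these constants exist and are finite and positive. The
numerical values reported in \cite{JS} are $\tc\approx1.1763$ and
$\gamma\approx2.463$.

\begin{theorem}\label{T:rho}
There is a continuous function $\rho:[0,\infty)\to[0,1]$ such that
$C_1(\BF(t))/n\pto\rho(t)$ for each fixed $t\ge0$. It vanishes on $[0,\tc]$.
Its restriction to $[\tc,\infty)$ is real-analytic, the endpoint included, and
has derivative $\gamma$ at $\tc$.
\end{theorem}

As a consequence we obtain \cite[Theorem 3.5]{JS}, with a smaller error term.

\begin{theorem}\label{T:BF}
There is a constant $K$ such that, for each fixed $\delta>0$, w.h.p.
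\[
\Bigl|\frac{C_1(\BF(\tc+\delta))}{n}-\gamma\delta\Bigr|
\le K\min\bigl(\delta^2,\delta^{4/3}\bigr).
\]
\end{theorem}

\begin{remark}
Smoothness of $\rho$ on $[\tc,\infty)$ was conjectured in
\cite[Remark 3.7]{JS}. Near $\tc$ it is known from \cite{RW17}, and hence so is
the error term $\delta^2$. We are not aware of an earlier proof for the whole
half-line.
\end{remark}

\section{A lemma for both processes}\label{S:lemma}

Let $(G_m)_{m\ge0}$ be either the Bohman--Frieze process, or one of
$G(n,m;F_n)$ and $G^*(n,m;F_n)$ where $F_n$ has $O(n)$ edges. Write
$G(t):=G_{\floor{nt/2}}$. In the Bohman--Frieze case, let $X_m$ be the
proportion of isolated vertices in $G_m$. In the \ER{} cases, put instead
$X_m:=0$ and $x(t):=0$, so that \eqref{ab} gives $a=0$ and $b=1$. In all cases
$x$ solves \eqref{x} with $x(0)=X_0$, and for $m=O(n)$ the following holds.
\begin{enumerate}
\item[(S)] Given the past, and up to an error $O(1/n)$ in total variation, step
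$m+1$ joins two isolated vertices with probability $X_m^2$, and with the
remaining probability it joins two independent uniform vertices.
\end{enumerate}
The error accounts for excluding loops and, where relevant, the $O(n)$ edges
already present. Thus the proofs apply whether or not loops and repeated edges
are allowed.

For $y>0$ define
\[
\Phi(G,y):=\frac1n\sum_v\bigl(1-e^{-yC(v)}\bigr),
\qquad
h(y):=e^{-y}-e^{-2y},
\]
and write $\Phi_y:=\partial\Phi/\partial y=\frac1n\sum_vC(v)e^{-yC(v)}$.
We will follow $\Phi$ along a solution of
\begin{equation}\label{char}
y'=-b\,u,\qquad u'=a\,h(y).
\end{equation}
These are the characteristic equations of
$\partial_t\Phi=ah(y)+b\Phi\Phi_y$, which is the equation of \cite{KPS} in
other coordinates. This fact is only motivation and is not used.

\begin{lemma}\label{L}
Let $0<\tau<\infty$, and let $(y,u)$ be a solution of \eqref{char} on
$[0,\tau]$, not depending on $n$, with $y>0$ on $[0,\tau)$ and $y(\tau)=0$.
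Suppose that $\Phi(G_0,y(0))\to u(0)$. Then, for fixed $t\ge0$,
\begin{align}
C_1(G(t))/n&\le u(\tau)+\op(1)\qquad\text{if }t<\tau,\label{upper}\\
C_1(G(t))/n&\ge u(\tau)+\op(1)\qquad\text{if }t>\tau.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: concentration.} We first show that
\begin{equation}\label{conc}
\Phi\bigl(G(t),y(t)\bigr)\pto u(t)\qquad\text{for each fixed }t<\tau.
\end{equation}
During $[0,t]$ the function $y$ stays in a compact interval
$J\subset(0,\infty)$; implicit constants may depend on $J$. Since $k^2e^{-yk}$
is bounded for $k\ge1$ and $y\in J$, the function $\Phi(G,\cdot)$ and its first
two derivatives are bounded on $J$, uniformly over all graphs $G$.

Let $y\in J$. If $v$ and $w$ lie in different components, with $j=C(v)$ and
$k=C(w)$, then adding the edge $vw$ increases $n\Phi$ by
\begin{equation}\label{jump}
je^{-yj}\bigl(1-e^{-yk}\bigr)+ke^{-yk}\bigl(1-e^{-yj}\bigr)=O(1).
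\end{equation}
For $j=k=1$ this equals $2h(y)$. For independent uniform $v$ and $w$, the mean
of the expression in \eqref{jump} is $2\Phi\Phi_y$. When $w$ lies in the
component of $v$ the true increase is $0$. Given $v$, this has probability
$j/n$, so the correction to the mean is at most
$\max_j2j^2e^{-yj}/n=O(1/n)$. Writing $\E_m$ for conditional expectation given
the first $m$ steps, we obtain from (S)
\begin{align}
\tfrac n2\E_m\bigl[\Phi(G_{m+1},y)-\Phi(G_m,y)\bigr]
 &=X_m^2h(y)+(1-X_m^2)\Phi\Phi_y+O(1/n),\label{dPhi}\\
\tfrac n2\E_m\bigl[X_{m+1}-X_m\bigr]&=f(X_m)+O(1/n),\label{dX}
\end{align}
where $\Phi$ and $\Phi_y$ on the right are evaluated at $(G_m,y)$. For
\eqref{dX}, note that in the Bohman--Frieze case the two alternatives in (S)
destroy on average $2$ and $2X_m+O(1/n)$ isolated vertices, while in the other
cases $X_m=f(X_m)=0$.

For $m\le nt/2$, put $t_m:=2m/n$ and
\[
A_m:=X_m-x(t_m),\qquad B_m:=\Phi\bigl(G_m,y(t_m)\bigr)-u(t_m).
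\]
The vector $D_m:=(A_m,B_m)$ is bounded and has increments $O(1/n)$. Apply
\eqref{dPhi} at $y(t_{m+1})=y(t_m)+O(1/n)$, and then use Taylor's formula,
\eqref{x} and \eqref{char}. With all functions evaluated at step $m$, this gives
\begin{align*}
\tfrac n2\E_m[A_{m+1}-A_m]&=f(X_m)-f(x)+O(1/n),\\
\tfrac n2\E_m[B_{m+1}-B_m]
 &=X_m^2h(y)+(1-X_m^2)\Phi\Phi_y+y'\Phi_y-u'+O(1/n)\\
 &=(X_m^2-x^2)\bigl(h(y)-\Phi\Phi_y\bigr)+b\,\Phi_yB_m+O(1/n).
\end{align*}
Both right-hand sides are $O(|D_m|+1/n)$. Expanding the square, we get
\[
\E|D_{m+1}|^2\le\bigl(1+O(1/n)\bigr)\E|D_m|^2+O(1/n^2).
\]
After at most $nt/2$ iterations, $\E|D_m|^2=O(|D_0|^2+1/n)=o(1)$. This proves
\eqref{conc}.

\smallskip
\emph{Step 2: the upper bound.} For every graph and every $y>0$,
\[
\Phi\ge\frac{C_1}n\bigl(1-e^{-yC_1}\bigr)\ge\frac{C_1}n-\frac1{ny}.
\]
So \eqref{conc} gives $C_1(G(t))/n\le u(t)+\op(1)$ for $t<\tau$. Since $u'\ge0$
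on $[0,\tau]$, \eqref{upper} follows.

\smallskip
\emph{Step 3: the lower bound.} Fix $t>\tau$ and $\eps\in(0,1)$. Choose an
integer $k\ge2$ with $1/k<\eps^3(t-\tau)/2$, and then $t_*<\tau$ so close to
$\tau$ that $u(t_*)-ky(t_*)>u(\tau)-\eps$. Let $L$ be the set of vertices in
components of $G(t_*)$ of order at least $k$. A vertex outside $L$ contributes
at most $ky$ to $n\Phi$, so by \eqref{conc}, w.h.p.
\begin{equation}\label{Lbig}
|L|/n\ge\Phi\bigl(G(t_*),y(t_*)\bigr)-ky(t_*)>u(\tau)-\eps.
\end{equation}

Condition on the process up to time $t_*$. Call a partition $L=L_1\cup L_2$ a
\emph{split} if each part is a union of components of $G(t_*)$ and has at least
$\eps n$ vertices. There are at most $2^{n/k}$ splits. If there is one, then
$X_m\le1-\eps$ from time $t_*$ on, because no vertex of $L$ is isolated. By (S),
each later step up to time $t$ then joins $L_1$ to $L_2$ with conditional
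probability at least $2\eps^3-O(1/n)\ge\eps^3$. Hence the probability that some
split is crossed by no edge of $G(t)$ is at most
\[
2^{n/k}\exp\bigl(-\eps^3((t-\tau)n/2-1)\bigr)=o(1).
\]
But if $C_1(G(t))\le|L|-2\eps n$, then such a split exists. Indeed, collect
components of $G(t)$ one at a time until they cover at least $\eps n$ vertices
of $L$, and let $L_1$ be the covered part of $L$. Then
$|L_1|\le\eps n+C_1(G(t))\le|L|-\eps n$. Together with \eqref{Lbig}, this shows
that w.h.p.\ $C_1(G(t))/n>u(\tau)-3\eps$, which proves \eqref{lower}.
\end{proof}

\section{Proof of Theorem \ref{T:ER}}\label{S:pfER}

Here $a=0$ and $b=1$, so the solutions of \eqref{char} are straight lines. The
graph $F_n$ has at most $ns_2\le ns_3=O(n)$ edges, as Section \ref{S:lemma}
requires. Put
\begin{gather*}
\varphi_n(\eta):=\Phi(F_n,\eta)=1-\E e^{-\eta Z_n},\qquad
\psi_n(\eta):=\varphi_n(\eta)/\eta,\\
r_n:=\inf\{\eta>0:\psi_n(\eta)<1/t\}.
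\end{gather*}
On $(0,\infty)$ the function $\psi_n$ is continuous and strictly decreasing from
$\E Z_n=s_2$ to $0$. So $\rho_n:=r_n/t$ is $0$ if $t\le1/s_2$, and otherwise it
is the unique positive solution of the equation in (ii).

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
We must show that $C_1(H_n)/n-\rho_n\pto0$, and it is enough to find within
every subsequence a further subsequence along which this holds. As $\E Z_n$ is
bounded, we may therefore assume that $Z_n$ converges in distribution to some
$Z\ge1$. Define $\varphi$, $\psi$ and $r$ from $Z$ in the same way. Then
$\psi_n\to\psi$ pointwise and $\psi$ is strictly decreasing, so $r_n\to r$.
Moreover $\varphi(r)=r/t$, whether or not $r=0$.

For $\eta>0$, the functions $u(s):=\varphi(\eta)$ and
$y(s):=\eta-s\varphi(\eta)$ satisfy the hypotheses of Lemma \ref{L} with
$\tau=1/\psi(\eta)$. We have $t<\tau$ if $\eta>r$, and $t>\tau$ if $\eta<r$.
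The lemma thus bounds $C_1(H_n)/n$ by $\varphi(\eta)+\op(1)$, from above if
$\eta>r$ and from below if $0<\eta<r$. This includes the Poisson version, since
for every $\eps>0$ w.h.p.\ $|2N/n-t|<\eps$, and the inequalities between $t$ and
$\tau$ are strict. Letting $\eta\to r$ gives
$C_1(H_n)/n\pto\varphi(r)=\lim\rho_n$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)} and \textup{(iv)}]
Since $\E Z_n^k=s_{k+1}$, Taylor's formula gives
\[
s_2-\tfrac12\eta s_3\le\psi_n(\eta)\le s_2-\tfrac12\eta s_3+\tfrac16\eta^2s_4.
\]
The left side equals $1/t$ at $\eta_0:=2\delta_ns_2/(ts_3)$, so $r_n\ge\eta_0$.
If $\kappa_n\le\frac38$, put $\eta_1:=\eta_0(1+\frac83\kappa_n)\le2\eta_0$. From
$1/t<s_2$ we get $\eta_0s_4\le2\kappa_ns_3$, and hence
\[
\psi_n(\eta_1)\le1/t-\tfrac43\kappa_n\eta_0s_3+\tfrac23\eta_0^2s_4\le1/t.
\]
So $r_n\le\eta_1$. With $d_n:=\delta_ns_2=ts_2-1$, the two bounds read
\[
\rho_n\ge\frac{\lambda_n}{(1+d_n)^2},\qquad
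\rho_n\le\frac{\lambda_n}{(1+d_n)^2}\bigl(1+\tfrac83\kappa_n\bigr)
\quad\text{if }\kappa_n\le\tfrac38.
\]
Now (iii) follows from (ii), because $1-2d<(1+d)^{-2}<1$ for $d>0$. Both gaps in
this inequality increase with $d$. In (iv), $d_n\ge\delta_n$ and
$\lambda_n\ge2\delta_n/s_3$ are bounded away from $0$, so $\rho_n$ satisfies the
required bounds with a fixed margin, which absorbs the $\op(1)$.
\end{proof}

\section{Proof of Theorems \ref{T:rho} and \ref{T:BF}}\label{S:pfBF}

Let $y(t,\eta)$, $u(t,\eta)$ solve \eqref{char} with
\[
y(0,\eta)=\eta,\qquad u(0,\eta)=1-e^{-\eta}.
\]
As $G_0$ is empty, $u(0,\eta)=\Phi(G_0,\eta)$ for $\eta>0$. The system
\eqref{x}, \eqref{char} is analytic, so $y$ and $u$ are jointly analytic in
$(t,\eta)$ on their domain of existence, which is open; see e.g.\
\cite[Chapter 1]{CL}.

\begin{proof}[Proof of Theorem \ref{T:rho}]
\emph{Step 1: the hitting time.} For $\eta=0$ the solution is $y=u=0$ for all
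$t\ge0$. Hence $Y:=y/\eta$ and $U:=u/\eta$ extend analytically across $\eta=0$.
Since $h'(0)=1$, their values $Y_0(t)$, $U_0(t)$ at $\eta=0$ satisfy
\begin{equation}\label{lin}
Y_0'=-bU_0,\qquad U_0'=aY_0,\qquad Y_0(0)=U_0(0)=1.
\end{equation}

Let $\eta\ge0$, and note that $0\le h(y)\le\min(y,1)$ for $y\ge0$. As long as
$Y>0$, we therefore have $0\le U'\le Y$ and $Y'=-bU\le-bU(0)$, where $U(0)>0$.
So the solution cannot blow up while $Y>0$, and $Y$ has a first zero
$\tau(\eta)\in(0,\infty)$, at which $Y'<0$. By the implicit function theorem,
$\tau$ is analytic on $[0,\infty)$, and so is
\[
R(\eta):=u(\tau(\eta),\eta)=\eta\,U(\tau(\eta),\eta).
\]
Also $\tau(\eta)\to\infty$ as $\eta\to\infty$, because $|y'|\le u\le1+t$ on
$[0,\tau(\eta)]$.

Differentiation using \eqref{lin} shows that the solution of \eqref{s23} on
$[0,\tau(0))$ is
\[
\bar s_2=\frac{U_0}{Y_0},\qquad
\bar s_3=\frac1{Y_0^3}\Bigl(1+3\int_0^taY_0^3\dd s\Bigr).
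\]
Therefore $\tc=\tau(0)$, and the limit $\beta$ exists and satisfies
\begin{equation}\label{beta}
\beta\,U_0(\tc)^3=1+3\int_0^{\tc}aY_0^3\dd t>0.
\end{equation}

\smallskip
\emph{Step 2: a Wronskian.} Let $\eta>0$, and denote $\partial/\partial\eta$ by
a dot. Then $\dot y'=-b\dot u$ and $\dot u'=ah'(y)\dot y$. So
$W:=\dot yu-y\dot u$ satisfies
\[
W(0)=1-(1+\eta)e^{-\eta}>0,\qquad
W'=a\dot y\,\bigl(h(y)-yh'(y)\bigr).
\]
Here $h(y)-yh'(y)\ge0$ for $y\ge0$, since $h(y)/y=\int_1^2e^{-ry}\dd r$ is
decreasing.

We claim that $\dot y>0$ on $[0,\tau]$. We have $\dot y(0)=1$. At a first zero
of $\dot y$ in $(0,\tau]$ we would have $-y\dot u=W\ge W(0)>0$. This forces
$\dot u<0$ and thus $\dot y'=-b\dot u>0$, which is impossible at a first zero.

Differentiating $y(\tau(\eta),\eta)=0$ shows that $\dot y=bu\dot\tau$ at time
$\tau$. Since $W=\dot yu$ there,
\begin{equation}\label{key}
b(\tau)R(\eta)^2\,\dot\tau(\eta)
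=1-(1+\eta)e^{-\eta}+\int_0^{\tau}a\dot y\,\bigl(h(y)-yh'(y)\bigr)\dd t.
\end{equation}
By the claim, $\dot\tau(\eta)>0$ for every $\eta>0$.

Now divide \eqref{key} by $\eta^2$ and let $\eta\searrow0$. Both $y/\eta$ and
$\dot y$ tend to $Y_0$, uniformly on $[0,\tc+1]$, and
$R(\eta)/\eta\to\dot R(0)=U_0(\tc)$. Since $h(y)-yh'(y)=\frac32y^2+O(y^3)$, we
find from \eqref{beta} that
\[
b(\tc)U_0(\tc)^2\,\dot\tau(0)
=\frac12+\frac32\int_0^{\tc}aY_0^3\dd t
=\frac\beta2\,U_0(\tc)^3.
\]
Thus $\dot\tau(0)>0$ as well, and
\begin{equation}\label{slope}
\dot R(0)/\dot\tau(0)=2b(\tc)/\beta=\gamma.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} By Steps 1 and 2, $\tau$ maps $[0,\infty)$
bijectively onto $[\tc,\infty)$ and has an analytic inverse. Define $\rho:=0$ on
$[0,\tc]$ and $\rho:=R\circ\tau^{-1}$ on $[\tc,\infty)$. Since $R(0)=0$, this
function is continuous. It is analytic on $[\tc,\infty)$, with derivative
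$\gamma$ at $\tc$ by \eqref{slope}.

For $T>\tc$, apply Lemma \ref{L} to the solution with $\eta=\tau^{-1}(T)$. It
bounds $C_1(\BF(t))/n$ by $\rho(T)+\op(1)$, from above if $t<T$ and from below
if $t>T$. Let $T\searrow\max(t,\tc)$ and, if $t>\tc$, also let $T\nearrow t$.
This gives $C_1(\BF(t))/n\pto\rho(t)$, and in particular $0\le\rho\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:BF}]
By Theorem \ref{T:rho}, $|\rho(\tc+\delta)-\gamma\delta|$ is $O(\delta^2)$ for
$0<\delta\le1$, and it is at most $(1+\gamma)\delta$ for $\delta\ge1$. For a
suitable $K$ it is therefore strictly less than $K\min(\delta^2,\delta^{4/3})$
for all $\delta>0$. The result follows since
$C_1(\BF(\tc+\delta))/n\pto\rho(\tc+\delta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF}
T. Bohman and A. Frieze, Avoiding a giant component.
\emph{Random Structures Algorithms} \textbf{19} (2001), 75--85.

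\bibitem{BJR}
B. Bollob\'as, S. Janson and O. Riordan, The phase transition in inhomogeneous
random graphs. \emph{Random Structures Algorithms} \textbf{31} (2007), 3--122.

\bibitem{CL}
E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential
Equations}. McGraw-Hill, New York, 1955.

\bibitem{DKP}
M. Drmota, M. Kang and K. Panagiotou, Pursuing the giant in random graph
processes. Preprint, 2013.

\bibitem{ER}
P. Erd\H os and A. R\'enyi, On the evolution of random graphs.
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} \textbf{5} (1960), 17--61.

\bibitem{HL}
J. Huang and B. Landon, Rigidity and a mesoscopic central limit theorem for
Dyson Brownian motion for general $\beta$ and potentials.
\emph{Probab. Theory Related Fields} \textbf{175} (2019), 209--253.

\bibitem{JS}
S. Janson and J. Spencer, Phase transitions for modified Erd\H os--R\'enyi
processes. \emph{Ark. Mat.} \textbf{50} (2012), 305--329. arXiv:1005.4494.

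\bibitem{KPS}
M. Kang, W. Perkins and J. Spencer, The Bohman--Frieze process near criticality.
\emph{Random Structures Algorithms} \textbf{43} (2013), 221--250; erratum,
\textbf{46} (2015), 801.

\bibitem{KR}
M. Kang and O. Riordan, Counting subgraphs in bounded-size Achlioptas processes.
Preprint, 2026. arXiv:2605.09466.

\bibitem{RT}
B. R\'ath and B. T\'oth, Triangle percolation in mean field random graphs --
with PDE. \emph{J. Stat. Phys.} \textbf{131} (2008), 385--391.

\bibitem{RW12}
O. Riordan and L. Warnke, Achlioptas process phase transitions are continuous.
\emph{Ann. Appl. Probab.} \textbf{22} (2012), 1450--1464.

\bibitem{RW17}
O. Riordan and L. Warnke, The phase transition in bounded-size Achlioptas
processes. arXiv:1704.08714.

\bibitem{SW}
J. Spencer and N. Wormald, Birth control for giants.
\emph{Combinatorica} \textbf{27} (2007), 587--628.

\bibitem{W99}
N. Wormald, The differential equation method for random graph processes and
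greedy algorithms. In \emph{Lectures on Approximation and Randomized
Algorithms}, PWN, Warsaw, 1999, 73--155.

\end{thebibliography}
\end{document}
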